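\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Fibering Right-Angled Coxeter Groups Without Morse Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F55}
\keywords{Coxeter groups, algebraic fibering, legal systems, Hopf fibration}

\begin{abstract}
We give an elementary proof of the theorem of Jankiewicz, Norin and Wise that a right-angled Coxeter group virtually algebraically fibers when its graph has a legal system. Morse theory is replaced by the observation that a certain quotient of the Cayley graph is a line. We also reprove their applications to the $24$-cell and the $120$-cell. For the latter, the Hopf fibration reduces the problem to a parity count on the icosahedron.
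\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

An \emph{algebraic fibering} of a group is a homomorphism onto $\Z$ whose kernel is finitely generated. A group \emph{virtually algebraically fibers} when one of its finite index subgroups has such a homomorphism. Jankiewicz, Norin and Wise \cite{JNW} proved that a right-angled Coxeter group does so whenever its defining graph carries a combinatorial structure called a \emph{legal system}. Their principal examples are the reflection groups of the right-angled $24$-cell and $120$-cell in $\HH^4$.

This note gives shorter, self-contained proofs of the criterion and of these two applications.

A legal system assigns an integer height to each vertex of the Cayley graph. We identify two opposite corners of a square whenever they have the same height. In the resulting graph every vertex has exactly one neighbor above it and exactly one below it, so the graph is a line. Thus each level has been collapsed to a point, and finitely many generators of the kernel can be read off. The argument uses only the defining presentation of the group.

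The $120$-cell requires a legal system on the $1$-skeleton of the $600$-cell. In \cite{JNW} this is specified by a $10\times10$ table and twenty further vertices, and is verified in four cases. We instead arrange the $120$ vertices into twelve decagons indexed by the vertices of an icosahedron. A parity count shows that each of our states contains a whole decagon, and paths lifted from the icosahedron join the rest of the state to it.

\subsection{Earlier work}
The proof in \cite{JNW} directs the edges of a compact cube complex and then quotes the finiteness theorem of Bestvina and Brady \cite{BB}. Schesler and Zaremsky \cite[\S3.1]{SZ} give a detailed account, extended to higher finiteness properties, which uses the Morse Lemma and the invariants originating in \cite{BNS}. The later treatments that we know of, such as \cite{BM,IMM,IMN}, also rest on \cite{BB}.

Our height function is the one in \cite{JNW,SZ}. The idea of obtaining generators from a connected level set, whose edges are diagonals of squares, comes from \cite{BB}. Our quotient graph is a discrete form of the classical Reeb graph. What we add is the direct proof that this quotient is a line. It yields finite generation, which is the conclusion of \cite{JNW}, but not the higher finiteness properties of \cite{SZ}.

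Battista and Martelli \cite{BM} treat both polytopes, with fewer moves and a stronger topological conclusion, in a partly computer-assisted study. As noted in \cite{SZ}, groups such as that of the $120$-cell also virtually fiber by Kielak's theorem \cite{Kielak} combined with an $L^2$-vanishing theorem of Davis and Okun \cite{DO}. That route is much deeper and does not provide a legal system. The decomposition into decagons is classical \cite{SS}. Lin and Martelli \cite{LM} recently colored alternate vertices of these decagons in order to build symplectic $4$-manifolds. We have not seen the decomposition used to lift a legal system.

\subsection{Guide to the text}
Section~\ref{sec:defs} fixes the vocabulary, which is that of \cite{JNW}. Section~\ref{sec:main} contains the whole proof of the criterion. Section~\ref{sec:examples} constructs the legal systems, and is pure graph theory apart from its final corollary.

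\section{States, moves, and the Coxeter group}\label{sec:defs}

\subsection{Legal systems}
Fix a finite simplicial graph $\Gamma$ with vertex set $V$ and edge set $E$. Subsets of $V$ are called \emph{states}, and they form a group $2^V$ under symmetric difference, written $+$. We call a state \emph{connected} if it induces a nonempty connected subgraph, and \emph{legal} if both it and its complement are connected.

A \emph{system of moves} assigns to each $v\in V$ a set $m_v\subset V$ that contains $v$ and contains no neighbor of $v$. Let $M\leq 2^V$ be generated by the sets $m_v$. The system is \emph{legal} if some orbit $S+M$ consists entirely of legal states.

To show that a system is legal, it suffices to exhibit a nonempty family of connected states that is closed under complementation and under adding moves.

\begin{exmp}
Let $\Gamma$ be a $4$-cycle, and let $m_v$ consist of $v$ and the opposite vertex. The four pairs of adjacent vertices form such a family.
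\end{exmp}

\subsection{The group and its cube complex}
The right-angled Coxeter group of $\Gamma$ is
\[
G=G(\Gamma)=\langle\, V \mid v^2=1 \text{ for } v\in V,\ \ uv=vu \text{ for } \{u,v\}\in E\,\rangle .
\]
In its Cayley graph, the neighbors of $x\in G$ are the elements $xv$ with $v\in V$. The commutator subgroup $G'$ has index $2^{|V|}$.

The next notions are needed only for the geometric form of the criterion. The \emph{Davis complex} $\widetilde X$ has vertex set $G$. For each $x\in G$ and each clique $\{v_1,\dots,v_d\}$ of $\Gamma$, it has a cube $[0,1]^d$ whose corner $(t_1,\dots,t_d)$ is $xv_1^{t_1}\cdots v_d^{t_d}$. The link of $x$ is the flag complex of $\Gamma$, where $v$ points towards $xv$. Put $X=G'\backslash\widetilde X$.

A map $X\to\R/\Z$ is \emph{diagonal} if it has the form $\sum_i\pm t_i \bmod 1$ on every cube. Its \emph{ascending link} at a vertex is the subcomplex of the link spanned by the directions in which a lift to $\R$ increases. The \emph{descending link} is spanned by the remaining directions.

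\section{Legal systems give fiberings}\label{sec:main}

The following statement comprises \cite[Thm~4.3 and Cor~4.4]{JNW}.

\begin{thm}\label{thm:main}
Suppose that $\Gamma$ has a legal system. Then:
\begin{enumerate}
\item\label{main:diag} some diagonal map $X\to\R/\Z$ has all its ascending and descending links nonempty and connected;
\item\label{main:fiber} $G'$ maps onto $\Z$ with finitely generated kernel, so $G$ virtually algebraically fibers.
\end{enumerate}
\end{thm}

Throughout this section, $S+M$ is an orbit of legal states.

\subsection{Heights}
For a state $T$, put $\eps(T,v)=1$ if $v\in T$ and $\eps(T,v)=-1$ otherwise. The definition of a move says that adding $m_v$ to $T$ reverses $\eps(T,v)$ and preserves $\eps(T,u)$ for each neighbor $u$ of $v$. Hence the rule
\[
(T,n)\cdot v=\big(T+m_v,\ n+\eps(T,v)\big)
\]
respects the relations of $G$, and defines a right action of $G$ on $2^V\times\Z$. Define a state $S_x\in S+M$ and a \emph{height} $h(x)\in\Z$ by
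\[
(S,0)\cdot x=\big(S_x,\,h(x)\big).
\]
Then $h(xv)=h(x)+\eps(S_x,v)$. So $xv$ lies one unit above $x$ if $v\in S_x$, and one unit below $x$ otherwise. More generally, for a clique $\{v_1,\dots,v_d\}$ and $t_i\in\{0,1\}$,
\begin{equation}\label{eq:cube}
h\big(xv_1^{t_1}\cdots v_d^{t_d}\big)=h(x)+\sum_i\eps(S_x,v_i)\,t_i .
\end{equation}
The group $G$ acts on the first coordinate through the abelian group $M$, so $S_k=S$ for $k\in G'$. Since the action commutes with translations of $\Z$, it follows that
\begin{equation}\label{eq:additive}
h(kx)=h(k)+h(x)\qquad\text{for } k\in G',\ x\in G.
\end{equation}

\subsection{Collapsing to a line}
A \emph{flat step} goes from $y\in G$ to $yuv$, where $\{u,v\}\in E$ and $h(yuv)=h(y)$. The reverse of a flat step is a flat step, as $(uv)^2=1$. Call two elements \emph{equivalent} if a sequence of flat steps joins them.

\begin{lem}\label{lem:line}
The map $h:G\to\Z$ is onto, and elements of equal height are equivalent.
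\end{lem}

\begin{proof}
We make two observations about the Cayley graph.

\emph{The upper neighbors of an element $x$ lie in a single class, as do its lower neighbors.} The upper neighbors are the $xv$ with $v\in S_x$. If $u,v\in S_x$ are adjacent, then a flat step goes from $xu$ to $(xu)uv=xv$. Since $S_x$ is nonempty and connected, upper neighbors exist and are all equivalent. The same reasoning applies to $V-S_x$.

\emph{The two ends of a flat step share an upper neighbor and a lower neighbor.} Indeed, $yu$ and $yv$ are both adjacent to $y$ and to $yuv$. If $h(yuv)=h(y)$, then $\eps(S_y,u)=-\eps(S_y,v)$ by \eqref{eq:cube}, so one of them is above and the other is below.

Now collapse each class to a vertex, and join two classes if they contain adjacent elements. By the two observations, each class is joined to exactly one class above it and exactly one class below it. The quotient graph is connected because the Cayley graph is. It is therefore a line, and $h$ maps its vertices bijectively onto $\Z$.
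\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\eqref{main:diag} Letting each $t_i$ range over $[0,1]$ in \eqref{eq:cube} extends $h$ affinely over every cube of $\widetilde X$. By \eqref{eq:additive}, the extension descends to a diagonal map $X\to\R/\Z$. Its ascending and descending links at the image of $x$ are spanned by $S_x$ and $V-S_x$, and $S_x$ is legal.

\eqref{main:fiber} By \eqref{eq:additive}, $h$ restricts to a homomorphism $G'\to\Z$. Its image is infinite cyclic, since $h(G)=\Z$ is a finite union of translates of $h(G')$. Let $K$ be its kernel.

Choose one element of height $0$ in each coset $G'x$ that has one, with $1$ chosen for $G'$. Call the resulting finite set $R$. By \eqref{eq:additive}, every element of height $0$ is uniquely of the form $kr$ with $k\in K$ and $r\in R$. If a flat step goes from $kr$ to $k'r'=kruv$, then $k^{-1}k'$ lies in the finite set
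\[
\Sigma=K\cap\big\{\,r\,uv\,(r')^{-1} \ :\ r,r'\in R,\ \{u,v\}\in E\,\big\}.
\]
By Lemma~\ref{lem:line}, flat steps join $1$ to every element of $K$. Hence $\Sigma$ generates $K$.
\end{proof}

\begin{rem}\label{rem:index}
The proof of \eqref{main:fiber} applies unchanged with $G'$ replaced by the subgroup $\{x: S_x=S\}$, which has index $|M|$. As $r'$ is determined by $r$ and the edge $\{u,v\}$, the kernel then needs at most $|M|\,|E|$ generators.
\end{rem}

\section{The four-dimensional examples}\label{sec:examples}

The reflection group of a right-angled polytope is $G(\Gamma)$, where $\Gamma$ is the $1$-skeleton of the dual polytope. The $24$-cell is its own dual, and the $120$-cell is dual to the $600$-cell.

\subsection{$24$-cell}
The vertices of the $24$-cell are the vectors $\pm e_i\pm e_j\in\R^4$ with $i\neq j$. Two of them are adjacent when their inner product is $1$.

\begin{prop}\label{prop:24}
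The $1$-skeleton of the $24$-cell has a legal system.
\end{prop}

\begin{proof}
The set $\{\pm e_i\pm e_j\}$ spans no edge, and we let it be the move at each of its four elements. Direct the complete graph on $\{1,2,3,4\}$ so that $1\to2\to3\to4\to1$, with the two diagonals directed arbitrarily. A choice of a sign $c_{ij}$ for each arc $i\to j$ determines the state
\[
\bigcup_{i\to j}U_{ij},\qquad U_{ij}=\{\,e_i+c_{ij}e_j,\ -e_i+c_{ij}e_j\,\}.
\]
Adding a move reverses one sign, and complementation reverses all six. So it remains to show that each such state is connected.

If $i\to j\to k$, then both vertices of $U_{ij}$ are adjacent to $c_{ij}e_j+c_{jk}e_k\in U_{jk}$. Every arc is followed by an arc of the directed $4$-cycle. Thus each $U_{ij}$ lies in one component, consecutive arcs give the same component, and the state is connected.
\end{proof}

\subsection{Icosahedron}
The system in this subsection is the icosahedral one of \cite[\S5]{JNW}. We describe it in coordinates that make its legality evident.

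Let $\Delta$ be the graph of the regular icosahedron, and let $\tau$ be the golden ratio. The vertices of $\Delta$ are
\[
(i,a,b)=a\,e_i+b\,\tau\, e_{i+1}\in\R^3\qquad (i\in\Z/3,\ \ a,b\in\{\pm1\}),
\]
and two of them are adjacent when their inner product is $\tau$. So the five neighbors of $(i,a,b)$ are
\[
(i,-a,b),\qquad (i+1,b,\pm1),\qquad (i-1,\pm1,a).
\]
Divide the vertices into the six pairs $P(i,a)=\{(i,a,\pm1)\}$. Then $(i,a,b)$ is adjacent to both members of $P(i+1,b)$, and
\[
m_{(i,a,b)}=P(i,a)\cup P(i+1,-b)
\]
is a move at $(i,a,b)$.

A \emph{transversal} is a set $\{(i,a,f_i(a))\}$ consisting of one vertex from each pair. It is \emph{positive} or \emph{negative} according to the sign of the product of the six numbers $f_i(a)$. Adding a move reverses two of these numbers, and complementation reverses all six. Both operations therefore send transversals to transversals of the same sign.

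\begin{lem}\label{lem:ico}
A positive transversal $Y$ is connected, and every vertex of $\Delta$ has a neighbor in $Y$.
\end{lem}

\begin{proof}
Each vertex $(i,a,b)$ of $\Delta$ is adjacent to the member of $Y$ in $P(i+1,b)$, which we call its \emph{successor}. The three signs $f_i(1)f_i(-1)$ have product $1$, so they are not all $-1$. Thus some $f_j$ has a constant value $c$. Starting anywhere in $Y$ and passing to successors, we reach a vertex $(j,a,c)$, and then the unique member of $Y$ in $P(j+1,c)$.
\end{proof}

\subsection{$600$-cell}
Let $\Gamma$ be the $1$-skeleton of the $600$-cell.

\subsubsection{Twelve decagons}
We use the standard quaternionic model; see \cite{SS} or \cite[\S2.1]{LM}. Rescale the vertices of $\Delta$ to be unit imaginary quaternions. For a unit imaginary quaternion $u$, conjugation by $\cos\theta+u\sin\theta$ rotates $\R^3$ through $2\theta$ about $u$. The vertex set $V$ of $\Gamma$ is the group of $120$ unit quaternions whose rotations preserve $\Delta$. Two vertices are adjacent when their distance in $S^3$ is $\pi/5$.

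Fix a vertex $o$ of $\Delta$. For each vertex $p$ of $\Delta$, put $D_p=\{g\in V: gog^{-1}=p\}$. These are the fibers of the Hopf map on $V$.

\begin{lem}\label{lem:hopf}
Each $D_p$ induces a $10$-cycle. If $p$ and $q$ are adjacent, then every vertex of $D_p$ is adjacent to two consecutive vertices of $D_q$. The graph $\Gamma$ has no other edges.
\end{lem}

\begin{proof}
Left multiplication by $g\in V$ is an isometry that carries $D_p$ to $D_{gpg^{-1}}$. So we need only examine $D_o$ and the edges at $1\in D_o$. The set $D_o$ consists of the points $\cos\frac{k\pi}5+o\sin\frac{k\pi}5$. These are ten equally spaced points on a great circle, so they induce a $10$-cycle.

The neighbors of $1$ are the twelve elements $g_u=\cos\frac\pi5+u\sin\frac\pi5$, where $u$ is a vertex of $\Delta$. Two of them, $g_o$ and $g_{-o}$, lie in $D_o$. Let $q$ be adjacent to $o$, and let $u$ be one of the two common neighbors of $o$ and $q$. As $o$ and $q$ are consecutive on the pentagon around $u$, one of $g_u,g_{-u}$ rotates $o$ to $q$. The two choices of $u$ are not antipodal, so this gives two neighbors of $1$ in $D_q$. Since $2+5\cdot2=12$, we have found all the neighbors of $1$.

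The great circle through $D_q$ consists of quaternions rotating $o$ to $q$, so it misses $1$. By the strict triangle inequality, the two neighbors of $1$ in $D_q$ are less than $2\pi/5$ apart. Hence they are consecutive.
\end{proof}

\subsubsection{Lifting the icosahedral system}

\begin{prop}\label{prop:600}
The $1$-skeleton of the $600$-cell has a legal system.
\end{prop}

\begin{proof}
Split each decagon into its two sets of alternate vertices, $D_p=A_p\sqcup B_p$, naming the halves arbitrarily. For sets $Y,Z$ of vertices of $\Delta$, write
\[
[Y,Z]=\bigcup_{p\in Y}A_p\ \cup\ \bigcup_{p\in Z}B_p .
\]
Assign $[m_p,\emptyset]$ to each vertex of $A_p$, and $[\emptyset,m_p]$ to each vertex of $B_p$. These are moves by Lemma~\ref{lem:hopf}, since neither $A_p$ nor $B_p$ spans an edge and $m_p$ contains no neighbor of $p$.

Consider the states $[Y,Z]$ in which $Y$ is a positive transversal and $Z$ is a negative transversal. This family is closed under complementation and under adding moves. We show that each member is connected.

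The complement of $Y$ is positive, so it differs from $Z$. As $Y$ and $Z$ each contain six of the twelve vertices, they have a common element $p$. The state therefore contains the whole decagon $D_p$.

Let $w$ be any vertex of the state, say $w\in D_q$. Lemma~\ref{lem:ico} gives a path $q,q_1,\dots,q_n=p$ in $\Delta$ with every $q_j\in Y$. One of any two consecutive vertices of $D_{q_j}$ lies in $A_{q_j}$. So by Lemma~\ref{lem:hopf}, this path lifts to a path $w,w_1,\dots,w_n$ with $w_j\in A_{q_j}$. The lift stays in the state and joins $w$ to $D_p$.
\end{proof}

Theorem~\ref{thm:main} and Propositions~\ref{prop:24} and~\ref{prop:600} now give the two main applications of \cite{JNW}.

\begin{cor}
The reflection groups of the ideal right-angled $24$-cell and of the compact right-angled $120$-cell in $\HH^4$ virtually algebraically fiber.
\end{cor}

\end{document}
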